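\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HTC}{\ensuremath{\mathit{HT}_{\!C}}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\vc}{\ensuremath{\mathit{vc}}}
\newcommand{\df}{\ensuremath{\mathit{df}}}
\newcommand{\und}{\mathbf{u}}
\newcommand{\isint}[1]{\mathit{int}(#1)}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\vterm}[3]{(#1|#2{:}\,#3)}
\newcommand{\dterm}[3]{[#1|#2{:}\,#3]}
\newcommand{\agg}[1]{\mathit{sum}\dot{\{}\,#1\,\dot{\}}}
\DeclareMathOperator{\sgn}{sign}

\title{Translating Recursive Aggregates in Hybrid ASP\\
with an Optimal Number of Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

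\begin{document}
\maketitle

\begin{abstract}
Sum aggregates over integer variables can be read according to the vicious circle
principle or according to Ferraris' semantics, which underlies \textit{clingo}.
Cabalar, Fandinno, Schaub and Wanko reduced the second reading to ordinary
constraint ASP for stratified programs. We remove the stratification hypothesis.
Every finite theory with conditional linear constraints over the unbounded
integers, under any mixture of the two readings, has a polynomial-time, modular and
strongly faithful translation into a program without conditional terms. An
aggregate with $n$ elements costs $O(n^2)$ linear constraints, and we prove that
every translation needs $n(n-1)/4$ of them in the worst case. The total overhead is
$O(n^2\log^\varepsilon n)$ for any fixed $\varepsilon>0$. A second polynomial
translation is also one-to-one on stable models.
\end{abstract}

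\section{Introduction}

Applications of Answer Set Programming (ASP) often combine recursive definitions
with quantities that have too many possible values to be grounded. Constraint ASP
(CASP) leaves such quantities to an arithmetic solver. The logic of Here-and-There
with constraints, \HTC\ \citep{ckos16}, gives this combination a semantics, and it
also accommodates aggregates over constraint variables \citep{cfsw20a}. Take the
well-known company control rule, with integer variables for the shares:
\[
\mathit{ctl}(A,C)\ \leftarrow\
\agg{\mathit{share}(B,C):\mathit{ctl}(A,B)}>\mathit{half}(C).
\]
Every company controls itself, and $A$ controls $C$ if the companies under its
control jointly hold a majority of $C$.

\citet{cfsw20b} study two semantics for such rules. The first, \vc, follows the
vicious circle principle of \citet{gz19}. The second, \df, generalizes the
semantics of \citet{ferraris11}. Suppose that $a$ holds 60\% of $b$, that $b$ holds
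60\% of $c$, and that $c$ holds 10\% of $b$. Then \df\ concludes that $a$ controls
$b$ and $c$, whereas \vc\ yields no stable model. Yet it is \vc\ for which a
general translation into CASP is known \citep{cfsw20a}. Theorems~3 and~4 of
\citet{cfsw20b} make that translation available for \df\ on \emph{stratified}
programs, and the non-stratified case is left for future work.

The later system \textit{flingo} evaluates conditional terms by \vc\
\citep{flingo}. The system \textit{funasp} combines functions with the aggregates
of \textit{clingo}, but turns functions into predicates, so that their values are
grounded \citep{funasp}. For recursive sums with \emph{constant} weights,
\citet{afg15} give a polynomial, faithful and modular translation. Variable weights
pose a different problem. Checking stability under \df\ may involve exponentially
many subset sums of the weights, while a CASP program evaluates each of its linear
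constraints on a single assignment of values.

In this paper, we translate all finite theories with conditional linear
constraints, with no bound on the values and no restriction on recursion
(Theorem~\ref{thm:main}). We show that $O(n^2)$ linear constraints can verify a
Boolean description of $n$ weights from which a propositional program recovers the
sign of every subset sum. A polynomial variant is one-to-one on stable models
(Theorem~\ref{thm:bij}). The quadratic number of constraints is optimal, and
without auxiliary integer variables the number becomes exponential
(Theorem~\ref{thm:lower}). Finally, only terms on positive cycles need to incur the
quadratic cost (Theorem~\ref{thm:rec}), so that stratified programs keep a
translation of linear size. All proofs are in the appendix.

\section{Here-and-There with conditional constraints}

We recall the linear fragment of the logic of \citet{cfsw20b}. The domain contains
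$\Z$ and a truth value $\mathbf t$. A \emph{valuation} $v$ is a partial function
from variables to the domain, and valuations are ordered by inclusion. A
\emph{basic term} is a finite sum of integers and products $k\cdot x$ with
$k\in\Z$. It has the usual value under $v$ if all its variables have integer
values, and is undefined ($\und$) otherwise. A \emph{basic linear constraint}
$s\prec s'$ compares two basic terms by one of $\le,<,=,\ne$. It is true under $v$
if both terms are defined and the comparison holds. We write $\isint{s}$ for
$s\le s$. A \emph{proposition} $p$ is true under $v$ if $v(p)=\mathbf t$.
\emph{Basic formulas} are built from these atoms with $\bot,\wedge,\vee,\to$. As
usual, $\neg\varphi$ is $\varphi\to\bot$, and $\leftrightarrow$ abbreviates two
implications.

Given basic terms $s,s'$ and a basic formula $\varphi$, there are two
\emph{conditional terms}: the \vc-term $\vterm{s}{s'}{\varphi}$ and the \df-term
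$\dterm{s}{s'}{\varphi}$. The brackets thus record the selection function of
\citet{cfsw20b}. A \emph{linear constraint} compares two finite sums of basic and
conditional terms. \emph{Formulas} may use all linear constraints as atoms, and a
\emph{theory} is a set of formulas. In line with their Theorem~2, we read the
aggregate $\agg{s_1:\varphi_1,\dots,s_n:\varphi_n}$ as the sum of the terms
$\dterm{s_i}{0}{\isint{s_i}\wedge\varphi_i}$, or of the corresponding \vc-terms.

An \emph{interpretation} is a pair $\tuple{h,t}$ of valuations with $h\subseteq t$.
It is \emph{total} if $h=t$.

\begin{definition}[Satisfaction]
At $\tuple{h,t}$, both conditional terms above unfold to $s$ if
$\tuple{h,t}\models\varphi$, and to $s'$ if $\tuple{t,t}\not\models\varphi$. In the
remaining case, the \vc-term unfolds to $\und$ and the \df-term to $s'$. For an
atom $c$, we have $\tuple{h,t}\models c$ if, for both $v\in\{h,t\}$, the unfolding
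of $c$ at $\tuple{v,t}$ is true under $v$. Here a constraint containing $\und$ is
false. The clauses for $\bot,\wedge,\vee$ are classical, and
$\tuple{h,t}\models\varphi\to\psi$ if, for both $v\in\{h,t\}$, either
$\tuple{v,t}\not\models\varphi$ or $\tuple{v,t}\models\psi$.
\end{definition}

We write $t\models\varphi$ for $\tuple{t,t}\models\varphi$. A \emph{stable model}
of $\Gamma$ is a valuation $t\models\Gamma$ such that $\tuple{h,t}\models\Gamma$
for no $h\subset t$. Satisfaction is \emph{persistent}, that is,
$\tuple{h,t}\models\varphi$ implies $t\models\varphi$. Hence
$\tuple{h,t}\models\neg\varphi$ iff $t\not\models\varphi$.

A \emph{program} is a set of rules $H\leftarrow B$, where $H$ is a disjunction and
$B$ a conjunction of literals $c$ or $\neg c$. Basic programs are our target
language. They belong to the condition-free fragment that is used as the interface
to CASP solvers \citep{ckos16,cfsw20a}. The size $|\Gamma|$ counts symbols, each
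variable or constant being one symbol. We reserve a supply of \emph{auxiliary}
variables.

\begin{definition}[Translation]
A \emph{translation} $\tau$ maps each finite theory without auxiliary variables to
a finite basic program. It is \emph{modular} if
$\tau(\Gamma_1\cup\Gamma_2)=\tau(\Gamma_1)\cup\tau(\Gamma_2)$. It is
\emph{strongly faithful} if, for every such $\Gamma$ and every theory $\Delta$
without auxiliary variables, deleting the auxiliary variables maps the stable
models of $\tau(\Gamma)\cup\Delta$ onto those of $\Gamma\cup\Delta$. It is
\emph{one-to-one} if this map is always a bijection.
\end{definition}

To see the difficulty with \df, let $\Pi_n$ consist of the facts
$\isint{x_0},\dots,\isint{x_n}$ and the rules
\begin{equation}\label{eq:pin}
p\leftarrow x_0+\dterm{x_1}{0}{p_1}+\dots+\dterm{x_n}{0}{p_n}\ne0,\qquad
p_i\leftarrow p\quad(1\le i\le n),\qquad \bot\leftarrow\neg p .
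\end{equation}
Every total model makes $p$ and all $p_i$ true. A smaller $h$ must keep all $x_i$
and drop $p$, and it may keep any subset of the $p_i$. It satisfies the first rule
iff the sum is zero in one of the two worlds. So the stable models correspond to
the vectors $x\in\Z^{n+1}$ such that
\begin{equation}\label{eq:forms}
\ell_I(x):=x_0+\sum_{i\in I}x_i\ne0\qquad\text{for all }I\subseteq\{1,\dots,n\}.
\end{equation}
Naming each conditional term by a new variable does not work here. A \df-term can
have different values in $h$ and $t$, and a variable cannot.

\section{Sign schemes}\label{sec:schemes}

We first isolate the arithmetic task. Given $w\in\Z^d$, we want a string of bits
that determines $\sgn(w\cdot b)$ for all $b\in\{0,1\}^d$. This section uses
classical logic only.

\begin{definition}[Sign scheme]
Let $A$ and $V$ be finite sets of clauses. The atoms of $A$ are bits and basic
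linear constraints, and its integer variables include $w_1,\dots,w_d$. The values
of the bits in a solution of $A$ form its \emph{certificate}. The atoms of $V$ are
bits: those of $A$, bits $b_1,\dots,b_d$, two bits that $V$ forces to encode a sign
$\sigma\in\{-1,0,1\}$, and possibly others. A certificate \emph{admits} $\sigma$
for $b$ if $V$ is satisfiable with these values. The pair $(A,V)$ is a \emph{sign
scheme of dimension $d$} if:
\begin{enumerate}
\item[(S1)] for every solution of $A$ and every $b\in\{0,1\}^d$, the certificate
admits $\sgn(w\cdot b)$ for $b$;
\item[(S2)] every $w\in\Z^d$ extends to an \emph{exact} solution of $A$, that is,
one whose certificate admits only $\sgn(w\cdot b)$ for each $b$.
\end{enumerate}
The scheme is \emph{unambiguous} if every $w$ extends to just one solution of $A$.
\end{definition}

Inexact solutions will be harmless, because they only offer more ways to refute
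stability.

\begin{proposition}\label{prop:scheme}
Fix $\varepsilon>0$. A sign scheme of dimension $d$ with $|A|=O(d^2)$ and
$|V|=O(d^2\log^\varepsilon(d+1))$ can be constructed in time polynomial in $d$.
\end{proposition}

\begin{proposition}\label{prop:unamb}
An unambiguous sign scheme of dimension $d$ can be constructed in time polynomial
in $d$.
\end{proposition}

Finding the signs of all subset sums is a point location problem. It has linear
decision trees of polynomial depth \citep{madh84}, and even of nearly quadratic
depth \citep{klm19}. \citet{fk00} locate points in polynomial time with a Boolean
NP oracle. A bound on depth does not bound the size of a scheme, which must also
pay for forming the queries and drawing conclusions from them.
Proposition~\ref{prop:unamb} is obtained by running the algorithm of \citet{ft87}
with additions and comparisons.

For Proposition~\ref{prop:scheme} we use the following construction. Let $m$ be the
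least power of two with $m\ge2d$, and put
\[
\delta=(2m)^{-3},\qquad N=(2m)^8,\qquad Q=(2m)^9,\qquad K=(2m)^{10},\qquad
R=m^2N=K/4 .
\]
The certificate lists \emph{generators} $g_1,\dots,g_m\in\{-1,0,1\}^d$, numbers
$r_1,\dots,r_{m-1}\in\{0,\dots,K-1\}$, and $m$ flags. The clauses $A$ state that
\begin{equation}\label{eq:A}
y_i=w\cdot g_i\ge0\quad(i\le m),\qquad
r_i\,y_{i+1}\le K y_i\le(r_i+1)\,y_{i+1}\quad(i<m),
\end{equation}
and that the $i$th flag is set iff $y_i=0$. Putting $y_0=0$, we get
$y_0\le y_1\le\dots\le y_m$.

Write $\|x\|$ for the distance from a real $x$ to the nearest integer.

\begin{definition}[Relations and separators]
Let $b\in\{0,1\}^d$ and $0\le k\le m$. A \emph{relation} for $b$ of height $M$ at
level $k$ is an identity $qb=\sum_{i\le k}\lambda_ig_i$ with integers
$1\le q\le M$ and $|\lambda_i|\le M$. A \emph{separator} for $b$ at level $k$ is a
vector $\zeta\in\{0,\dots,Q-1\}^d$ with
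\[
\Bigl\|\frac{\zeta\cdot b}{Q}-\frac1{2m}\Bigr\|\le\delta
\qquad\text{and}\qquad
\Bigl\|\frac{\zeta\cdot g_i}{Q}\Bigr\|\le\delta\quad\text{for all }i\le k .
\]
\end{definition}

A relation at level $k\ge1$ has an \emph{estimate} $E_k$, which is computed from
the certificate by
\[
E_1=K\lambda_1,\qquad E_{i+1}=K\lambda_{i+1}+\lfloor r_iE_i/K\rfloor .
\]
When $y_k>0$, it differs from $Kq(w\cdot b)/y_k$ by at most $R$. The clauses $V$
admit $\sigma$ for $b$ iff one of the following holds:
\begin{enumerate}
\item[(V1)] $b$ has a separator at level $m$;
\item[(V2)] $b$ has a relation of height $N$ at a level $k$ with $y_k=0$, and
$\sigma=0$;
\item[(V3)] $b$ has a relation of height $N$ at a level $k$ with $y_k>0$, it has a
separator at level $k-1$, and $|E_k|\le R$ or $\sigma=\sgn E_k$.
\end{enumerate}
With well-chosen generators, (V1) is impossible and the separator in (V3) implies
$|w\cdot b|\ge y_k$. The estimate is then too large to have the wrong sign. The
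existence of such generators rests on a pigeonhole argument over sorted values,
similar to one of \citet{klm19}. Separators come from a quantitative form of
Kronecker's approximation theorem. Dual vectors are used as witnesses in the same
spirit by \citet{hastad88}.

\section{Conditional constraints as basic programs}

Let $c$ be a linear constraint containing conditional terms, of which $n=n_c$ are
\df-terms. After moving all terms to the left, it has the form
\[
s_0+\sum_{i=1}^{n}\dterm{s_i}{s_i'}{\varphi_i}
+\sum_{i=n+1}^{n'}\vterm{s_i}{s_i'}{\varphi_i}\ \prec\ 0 .
\]
We replace $c$ by a proposition $e_c$ and add a basic theory $G_c$, built from a
sign scheme $(A,V)$ of dimension $n+1$. All new variables are auxiliary and private
to $c$. Besides $e_c$ and the variables of the scheme, they are propositions
$a_1,\dots,a_{n'},\sat,o$, integer variables $z_0,\dots,z_{n'}$, and an integer
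variable $\bar s$ for each $s$ among $s_0,s_i,s_i'$.

Obtain $V_c$ from $V$ by replacing $b_1,\dots,b_n$ with $a_1,\dots,a_n$, setting
$b_{n+1}$ to true, and adding clauses stating that $o$ holds iff $\sigma\prec0$.
Call a bit of $V_c$ \emph{local} if it is neither a bit of $A$ nor one of the
$a_i$. Let $\mathit{def}_c$ be the formula
\[
\isint{s_0}\wedge
\bigwedge_{i\le n}\bigl((a_i\to\isint{s_i})\wedge(a_i\vee\isint{s_i'})\bigr)\wedge
\bigwedge_{i>n}\bigl((a_i\wedge\isint{s_i})\vee(\neg a_i\wedge\isint{s_i'})\bigr).
\]
The theory $G_c$ has four parts.
\begin{enumerate}
\item[(G1)] The definitions
\[
a_i\leftrightarrow\varphi_i\quad(1\le i\le n'),\qquad
\sat\leftrightarrow\bigwedge_{i\le n}(a_i\vee\neg a_i),\qquad
e_c\leftrightarrow\mathit{def}_c\wedge(z_0\prec0)\wedge o .
\]
\item[(G2)] The fact $\isint{x}$ for each new integer variable $x$, and
$p\vee\neg p$ for each bit $p$ of $A$.
\item[(G3)] The double negation of each clause of $A$ and of each of the formulas
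\begin{gather*}
(\isint{s}\to\bar s=s)\wedge(\neg\isint{s}\to\bar s=0),\qquad
(a_i\to z_i=\bar s_i)\wedge(\neg a_i\to z_i=\bar s_i'),\\
z_0=\bar s_0+\sum_{i=1}^{n'}z_i,\qquad
w_i=\bar s_i-\bar s_i'\quad(1\le i\le n),\qquad
w_{n+1}=\bar s_0+\sum_{i=1}^{n}\bar s_i'+\sum_{i=n+1}^{n'}z_i .
\end{gather*}
\item[(G4)] The rule $p\leftarrow\sat$ for each local bit $p$ and, for each clause
$\neg p_1\vee\dots\vee\neg p_k\vee q_1\vee\dots\vee q_l$ of $V_c$, the rule
\[
q_1\vee\dots\vee q_l\vee\sat\ \leftarrow\ p_1\wedge\dots\wedge p_k .
\]
\end{enumerate}
Parts (G2) and (G3) compute the weights in $t$ and choose a certificate for them.
Part (G4) is a form of saturation \citep{eg95}, a technique that \citet{afg15} also
use. If the condition of some \df-term holds in $t$ but not in $h$, then $\sat$
fails in $h$, and $h$ has to supply a solution of $V_c$. Otherwise the sum has not
changed, and all local bits are true.

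Labeling subformulas turns the resulting basic theory into a program, with linear
overhead. This leads to our main result. Sums over $c$ range over the occurrences
of linear constraints in $\Gamma$.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, there is a modular and strongly faithful
translation $\tau$, computable in polynomial time, such that $\tau(\Gamma)$
contains
\[
O\Bigl(|\Gamma|+\sum_c n_c^2\Bigr)\ \text{linear constraints and has size}\quad
O\Bigl(|\Gamma|+\sum_c n_c^2\log^\varepsilon(n_c+1)\Bigr).
\]
\end{theorem}

Conditional terms may occur in heads, in bodies or in nested formulas. The theorem
also covers assignments $x:=s$, which \citet{cfsw20b} define as the formula
$(s=s)\to(x=s)$. Taking the scheme of Proposition~\ref{prop:unamb} instead, we
preserve the number of stable models as well.

\begin{theorem}\label{thm:bij}
There is a modular, strongly faithful and one-to-one translation that is computable
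in polynomial time.
\end{theorem}

\section{Lower bounds}

Say that a theory \emph{represents} $\Pi$ if the restrictions of its stable models
to the variables of $\Pi$ are exactly the stable models of $\Pi$. This asks for
neither modularity nor efficiency. It allows any coefficients and any number of new
propositions and integer variables.

\begin{theorem}\label{thm:lower}
Let $n_1,\dots,n_k\ge1$, and let $\Pi$ be the union of copies of
$\Pi_{n_1},\dots,\Pi_{n_k}$ over disjoint variables. Every finite basic theory that
represents $\Pi$ contains at least
\[
\frac14\sum_j n_j(n_j-1)
\]
distinct linear constraints. If its linear constraints mention only the integer
variables of $\Pi$, it contains at least $\sum_j2^{n_j}$ of them.
\end{theorem}

So the term $\sum_cn_c^2$ in Theorem~\ref{thm:main} is optimal up to a constant
factor, for every choice of aggregate lengths. The second claim shows that
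auxiliary propositions, which suffice for constant weights, are no longer enough.
The first claim counts regions of a hyperplane arrangement, as \citet{dl78} do for
decision trees over the reals. Over the integers, an extra argument is needed,
because auxiliary variables can express congruences, and these cut across regions.

Applying Theorem~\ref{thm:main} with all $n_c=0$, we also obtain a separation of
the two semantics.

\begin{corollary}
The program $\Pi_n$ has size $O(n)$, but every finite theory without \df-terms that
represents it has size $\Omega(n^2)$.
\end{corollary}

\section{Logic programs}

When the whole program is known, some \df-terms can be turned into \vc-terms before
translating. The \emph{positive dependency graph} of a program has an edge from $x$
to $y$ whenever $x$ occurs in a positive head literal $c$ of some rule, and $y$
occurs in $c$ or in a positive body literal of that rule.

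\begin{definition}[Recursive occurrence]
An occurrence of a conditional term in a rule $r$ is \emph{recursive} if it lies in
a positive literal, and there is a path, possibly empty, from a variable of its
condition to a variable of a positive head literal of $r$.
\end{definition}

\begin{theorem}\label{thm:rec}
In a program with finitely many variables, exchanging \vc\ and \df\ on any set of
non-recursive occurrences preserves the stable models.
\end{theorem}

\begin{corollary}\label{cor:rec}
Every finite program is represented by a basic program, computable in polynomial
time, that meets the bounds of Theorem~\ref{thm:main} with $n_c$ counting only the
recursive \df-terms of $c$.
\end{corollary}

The proof uses the familiar argument with a terminal component of the graph
\citep[cf.][]{lz04}. \citet{hl19} prove a comparable result for two dialects of
ordinary ASP. Stratification on an occurrence, as defined by \citet{cfsw20b},
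requires a level mapping that never increases along our edges and that places the
condition strictly below the head. Stratified occurrences are therefore
non-recursive, and Corollary~\ref{cor:rec} gives linear size for stratified
programs. Our condition is weaker, since it ignores dependencies through negation.

Assignments need some care. If $s$ has no \df-terms and is defined in $h$, it has
the same value in $t$. The rule $x:=s\leftarrow B$ is then equivalent to its
instances $x=j\leftarrow B\wedge s=j$ for $j\in\Z$, and Theorem~\ref{thm:rec} can
be applied to these. With \df-terms, the equivalence fails. The stratified program
$\{x:=\dterm{1}{0}{p}\}$ has a stable model in which $p$ holds and $x=1$, because
dropping $p$ would require $x=0$. Its \vc-version has no such stable model. Thus
Theorems~3 and~4 of \citet{cfsw20b} need a proviso on assignments. Our proofs do
not use those theorems.

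\section{Discussion}

Stratification is not needed to reduce Ferraris-style sums over integer variables
to condition-free constraint programs. The price of recursion is $\Theta(n^2)$
linear constraints for an aggregate with $n$ elements, against $O(n)$ under the
vicious circle principle. Our results concern finite theories and linear
arithmetic. The output uses disjunction, and the constants in our bounds are large,
so we make no claim about practical performance. For variables with small known
bounds, their binary expansions give a simpler certificate.

Two quantitative questions remain. The number of linear constraints is optimal, but
the total size exceeds the lower bound by a factor $\log^\varepsilon n$, which
comes from two matrix-vector products in $V$. We also do not know whether a
one-to-one translation can manage with $O(n^2)$ linear constraints.

\begin{thebibliography}{99}\small
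\bibitem[Alviano et~al.(2015)]{afg15}
M.~Alviano, W.~Faber and M.~Gebser. Rewriting recursive aggregates in answer set
programming: back to monotonicity. \emph{TPLP} 15(4--5):559--573, 2015.
\bibitem[Cabalar et~al.(2005)]{cpv05}
P.~Cabalar, D.~Pearce and A.~Valverde. Reducing propositional theories in
equilibrium logic to logic programs. \emph{EPIA}, 2005.
\bibitem[Cabalar et~al.(2016)]{ckos16}
P.~Cabalar, R.~Kaminski, M.~Ostrowski and T.~Schaub. An ASP semantics for default
reasoning with constraints. \emph{IJCAI}, 2016.
\bibitem[Cabalar et~al.(2020a)]{cfsw20a}
P.~Cabalar, J.~Fandinno, T.~Schaub and P.~Wanko. An ASP semantics for constraints
involving conditional aggregates. \emph{ECAI}, 2020. arXiv:2002.06911.
\bibitem[Cabalar et~al.(2020b)]{cfsw20b}
P.~Cabalar, J.~Fandinno, T.~Schaub and P.~Wanko. A uniform treatment of aggregates
and constraints in hybrid ASP. \emph{KR}, 2020. arXiv:2003.04176.
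\bibitem[Cabalar et~al.(2026a)]{flingo}
P.~Cabalar, J.~Fandinno, T.~Schaub and P.~Wanko. flingo: Instilling ASP
expressiveness into linear integer constraints. arXiv:2602.09620, 2026.
\bibitem[Cabalar et~al.(2026b)]{funasp}
P.~Cabalar, J.~Fandinno, J.~Gryzen, Z.~Hansen and R.~Pandey. Answer set programs
with intensional functions and aggregates. arXiv:2612.08207, 2026.
\bibitem[Coppersmith(1982)]{cop82}
D.~Coppersmith. Rapid multiplication of rectangular matrices.
\emph{SIAM J. Comput.} 11(3):467--471, 1982.
\bibitem[Dobkin and Lipton(1978)]{dl78}
D.~Dobkin and R.~Lipton. A lower bound of $\frac12n^2$ on linear search programs
for the knapsack problem. \emph{JCSS} 16(3):413--417, 1978.
\bibitem[Eiter and Gottlob(1995)]{eg95}
T.~Eiter and G.~Gottlob. On the computational cost of disjunctive logic
programming: propositional case. \emph{Ann. Math. Artif. Intell.} 15:289--323, 1995.
\bibitem[Ferraris(2011)]{ferraris11}
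P.~Ferraris. Logic programs with propositional connectives and aggregates.
\emph{ACM TOCL} 12(4), 2011.
\bibitem[Fournier and Koiran(2000)]{fk00}
H.~Fournier and P.~Koiran. Lower bounds are not easier over the reals: inside PH.
\emph{ICALP}, 2000.
\bibitem[Frank and Tardos(1987)]{ft87}
A.~Frank and \'E.~Tardos. An application of simultaneous Diophantine approximation
in combinatorial optimization. \emph{Combinatorica} 7(1):49--65, 1987.
\bibitem[Gelfond and Zhang(2019)]{gz19}
M.~Gelfond and Y.~Zhang. Vicious circle principle, aggregates, and formation of
sets in ASP based languages. \emph{Artif. Intell.} 275:28--77, 2019.
\bibitem[Harrison and Lifschitz(2019)]{hl19}
A.~Harrison and V.~Lifschitz. Relating two dialects of answer set programming.
\emph{TPLP} 19, 2019. arXiv:1907.12139.
\bibitem[H{\aa}stad(1988)]{hastad88}
J.~H{\aa}stad. Dual vectors and lower bounds for the nearest lattice point problem.
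\emph{Combinatorica} 8(1):75--81, 1988.
\bibitem[Kane et~al.(2019)]{klm19}
D.~Kane, S.~Lovett and S.~Moran. Near-optimal linear decision trees for $k$-SUM and
related problems. \emph{J. ACM} 66(3), 2019. arXiv:1705.01720.
\bibitem[Lenstra et~al.(1982)]{lll82}
A.~K. Lenstra, H.~W. Lenstra and L.~Lov\'asz. Factoring polynomials with rational
coefficients. \emph{Math. Ann.} 261:515--534, 1982.
\bibitem[Lin and Zhao(2004)]{lz04}
F.~Lin and Y.~Zhao. ASSAT: computing answer sets of a logic program by SAT solvers.
\emph{Artif. Intell.} 157:115--137, 2004.
\bibitem[Meyer auf der Heide(1984)]{madh84}
F.~Meyer auf der Heide. A polynomial linear search algorithm for the
$n$-dimensional knapsack problem. \emph{J. ACM} 31(3):668--676, 1984.
\end{thebibliography}

\appendix
\section{Proofs of results}

The first three lemmas use the notation of Section~\ref{sec:schemes}. Note that a
relation at some level is also a relation at every higher level.

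\begin{lemma}\label{lem:sep}
Fix generators, a vector $b\in\{0,1\}^d$ and a level $k$.
\begin{enumerate}
\item If $b$ has a relation of height $m$ at level $k$, it has no separator at
level $k$.
\item If $b$ has no relation of height $N$ at level $k$, it has a separator at
level $k$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
1. A relation of height $m$ and a separator would give
\[
\Bigl\|\frac q{2m}\Bigr\|
=\Bigl\|q\Bigl(\frac1{2m}-\frac{\zeta\cdot b}Q\Bigr)
+\sum_{i\le k}\lambda_i\frac{\zeta\cdot g_i}Q\Bigr\|
\le(m+m^2)\delta\le\frac1{4m},
\]
which is impossible for $1\le q\le m$.

2. Let
\[
F(x)=\cos^{2N}(\pi x)=\sum_{|j|\le N}c_je^{2\pi\mathrm i jx},
\qquad c_j=4^{-N}\binom{2N}{N+j}.
\]
All $c_j$ are positive, and $c_0\ge1/(2N+1)$. Let $P$ be the average of
\[
F\Bigl(\frac{\zeta\cdot b}Q-\frac1{2m}\Bigr)
\prod_{i\le k}F\Bigl(\frac{\zeta\cdot g_i}Q\Bigr)
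\]
over $\zeta\in\{0,\dots,Q-1\}^d$. Expanding the product shows that $P$ is the sum
of $e^{-2\pi\mathrm iq/(2m)}c_q\prod_ic_{\lambda_i}$ over all integers
$|q|,|\lambda_i|\le N$ with $qb+\sum_{i\le k}\lambda_ig_i\equiv0\pmod Q$. The
entries of this vector have absolute value at most $(m+1)N<Q$, so the congruence is
an equality. By hypothesis, this forces $q=0$. All summands are thus positive, and
\[
P\ge c_0^{k+1}\ge(2N+1)^{-(m+1)}>e^{-16m^2}.
\]
The last step uses $\ln(2N+1)\le\ln(2^{10}m^8)<8m$. Now $\|x\|>\delta$ implies
$F(x)\le(1-4\delta^2)^N\le e^{-16m^2}$, and $0\le F\le1$ everywhere. If there were
no separator, we would therefore have $P\le e^{-16m^2}$.
\end{proof}

\begin{lemma}\label{lem:est}
In every solution of \eqref{eq:A}, a relation for $b$ of height $N$ at level
$k\ge1$ satisfies $|Kq(w\cdot b)-E_ky_k|\le Ry_k$. In particular, if $y_k>0$ and
$|E_k|>R$, then $\sgn E_k=\sgn(w\cdot b)$.
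\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Since $0\le r_i<K$ and $E_i$ is an integer, $|\lfloor r_iE_i/K\rfloor|\le|E_i|$.
Hence $|E_i|\le iKN$. Put $D_i=K\sum_{j\le i}\lambda_jy_j-E_iy_i$. Then $D_1=0$ and
\[
D_{i+1}=D_i+\frac{E_i}K\,(Ky_i-r_iy_{i+1})
+\Bigl(\frac{r_iE_i}K-\Bigl\lfloor\frac{r_iE_i}K\Bigr\rfloor\Bigr)y_{i+1}.
\]
By \eqref{eq:A}, $|D_{i+1}|\le|D_i|+(iN+1)y_{i+1}$. As $y_i\le y_{i+1}$, induction
gives $|D_i|\le i^2Ny_i$. Finally, $\sum_{j\le k}\lambda_jy_j=q(w\cdot b)$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Every $w\in\Z^d$ extends to a solution of \eqref{eq:A} in which each
$b\in\{0,1\}^d$ has a relation of height $m$ at some level $j$ with
$y_j\le|w\cdot b|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Scan $\{0,1\}^d$ in order of nondecreasing $|w\cdot b|$. Keep a vector iff it has
no relation of height $m$ in terms of the vectors kept before it. Then every $b$
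has such a relation in terms of the vectors kept up to and including its own turn.

Suppose that $m$ vectors $b^1,\dots,b^m$ are kept, in this order. The $(m+1)^m$
sums $\sum_i\mu_ib^i$ with $\mu\in\{0,\dots,m\}^m$ lie in $\{0,\dots,m^2\}^d$.
Since $(m^2+1)^d<(m+1)^{2d}\le(m+1)^m$, two of them coincide. Let $i$ be the last
index at which their coefficients differ. Subtracting gives a relation of height
$m$ for $b^i$ in terms of its predecessors, a contradiction.

So fewer than $m$ vectors are kept. Negate those with $w\cdot b<0$, and put zero
vectors in front to obtain $g_1,\dots,g_m$ with $0\le y_1\le\dots\le y_m$. Take
$r_i=\min(K-1,\lfloor Ky_i/y_{i+1}\rfloor)$ if $y_{i+1}>0$, and $r_i=0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:mult}
Fix $\varepsilon>0$. There are Boolean circuits of size
$O(d^2\log^\varepsilon(d+1))$, constructible in polynomial time, that take a matrix
over $\{-1,0,1\}$ with $O(d)$ rows and columns and a vector of $O(\log(d+1))$-bit
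integers, and return their product.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
For $\varepsilon\ge1$, the schoolbook method suffices. In general, we use the
theorem of \citet{cop82} that the product of an $a\times a$ matrix and an
$a\times\lfloor a^{0.17}\rfloor$ matrix has a bilinear algorithm over $\mathbb Q$
with $O(a^2\log^2a)$ multiplications. We can therefore fix constants $a,a',\mu$
with $2\le a'\le\sqrt a$ and $a^2<\mu\le a^2(a')^{\varepsilon/2}$, and a bilinear
algorithm for $a\times a$ times $a\times a'$ with at most $\mu$ multiplications.

We may assume that $d$ is large and, by treating positive and negative parts
separately, that the vector is nonnegative. Write it as a $0/1$ matrix with
$L=\Theta(\log d)$ columns, one for each binary position. Let
$k=\lceil\log_{a'}L\rceil$ and $s=a^k$, so that $L^2\le s\le L^{O(1)}$. Recursing
$k$ times multiplies an $s\times s$ block by an $s\times L$ block with
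$O(\mu^k)=O(s^2L^{\varepsilon/2})$ operations. If we clear the denominators of the
fixed algorithm and divide at the end, all operands are $O(k)$-bit integers, so
each operation takes $O(k^2)$ gates. The $O(d^2/s^2)$ block products thus take
$O(d^2L^{\varepsilon/2}k^2)=O(d^2L^\varepsilon)$ gates. They have $O(d^2L/s)$
entries in total. Shifting and adding these takes $O(d^2L^2/s)=O(d^2)$ gates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
For (S1), take any solution and any $b$. If $b$ has no relation of height $N$ at
level $m$, then (V1) holds by Lemma~\ref{lem:sep}, and every sign is admitted.
Otherwise, take such a relation at the least possible level $k$. If $y_k=0$, then
$y_i=0$ for all $i\le k$, so $w\cdot b=0$ and (V2) applies. If $y_k>0$, then
$k\ge1$, and Lemma~\ref{lem:sep} provides a separator at level $k-1$. By
Lemma~\ref{lem:est}, (V3) admits $\sgn(w\cdot b)$.

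For (S2), take the solution of Lemma~\ref{lem:greedy}, any $b$, and the level $j$
given there. Lemma~\ref{lem:sep} excludes (V1). If (V2) holds, then
$w\cdot b=0=\sigma$. If (V3) holds, its separator forces $j\ge k$, again by
Lemma~\ref{lem:sep}. Hence $|w\cdot b|\ge y_j\ge y_k>0$, and Lemma~\ref{lem:est}
gives $|E_k|\ge K-R>R$. Therefore $\sigma=\sgn E_k=\sgn(w\cdot b)$.

It remains to bound the sizes. In $A$, compute each $y_i$ through $d$ partial sums.
Each step adds $w_j$, subtracts it, or does nothing, according to the two bits that
encode the $j$th entry of $g_i$. This takes a constant number of clauses of
constant size. The products $r_iy_{i+1}$ and $Ky_i$ take $O(\log m)$ doublings and
additions, controlled by the bits of $r_i$. So $|A|=O(d^2)$.

For $V$, take a circuit that checks the disjunction of (V1)--(V3), with
$k,q,\lambda,\zeta$ as additional inputs and $\lambda_i=0$ for $i>k$. Introduce a
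bit for each gate, describe the gates by clauses, and require the output to be
true. All numbers have $O(\log m)$ bits, and $y_k=0$ is read from the flags. The
vectors $\sum_i\lambda_ig_i$ and $(\zeta\cdot g_i)_{i\le m}$ are computed by
Lemma~\ref{lem:mult}. The rest consists of $O(m)$ operations on such numbers, which
take $O(m\log^2m)$ gates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unamb}]
We follow \citet{ft87}. By Proposition~1.39 of \citet{lll82}, given rationals
$\alpha_1,\dots,\alpha_d$ and $0<\eta<1$, a deterministic polynomial-time algorithm
finds $p\in\Z^d$ and $q\in\Z$ with
\[
|q\alpha_i-p_i|\le\eta\quad(i\le d),\qquad
1\le q\le q_{\max}:=2^{d(d+1)/4}\eta^{-d}.
\]
Put $\eta=1/(4d)$ and $L=\lceil\log_2(q_{\max}/\eta)\rceil$. Starting with $x=w$,
perform the following round $d$ times.

Let $M=\max_i|x_i|$. If $M=0$, output $p=0$ and keep $x=0$. Otherwise, $L$ steps of
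binary long division give dyadic numbers $\alpha_i$ with
$|\alpha_i-x_i/M|\le2^{-L}$. Each step is a doubling, a comparison with $M$, and a
conditional subtraction. A Boolean circuit computes $p$ and $q$ from the bits of
the $\alpha_i$. Output $p$, and replace $x$ with $x'=qx-Mp$, computed by doublings
and conditional additions or subtractions.

If $M>0$, then $|x_i'|\le M(\eta+q2^{-L})\le M/(2d)$. For $x_i\in\{0,M,-M\}$, the
entry $x_i'$ is a multiple of $M$ and hence zero. So the support of $x$ shrinks,
and $x=0$ after $d$ rounds. Moreover, every $b\in\{0,1\}^d$ satisfies
\[
q\,(x\cdot b)=M\,(p\cdot b)+x'\cdot b,\qquad|x'\cdot b|\le M/2 .
\]
Thus $x\cdot b$ has the sign of $p\cdot b$ if this integer is nonzero, and the sign
of $x'\cdot b$ otherwise. Consequently, $\sgn(w\cdot b)$ is the first nonzero sign
of $p\cdot b$ among the $d$ outputs, or zero if there is none. Let $V$ state that
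$\sigma$ is this sign.

The whole computation is a circuit of polynomial size, constructible in polynomial
time. Its gates are Boolean operations, integer additions and subtractions,
comparisons, and selections between two integers by a bit. Let $A$ describe these
gates. Then $w$ determines a unique solution, and this solution is exact.
\end{proof}

Auxiliary propositions occur in no linear constraint. A stable model cannot give
them a value other than $\mathbf t$, since deleting such a value affects no atom.
We therefore consider only valuations in which they are true or undefined. Below,
$h^*$ and $t^*$ denote extensions of $h$ and $t$ to auxiliary variables.

\begin{lemma}\label{lem:gadget}
For any sign scheme, the theory $G_c$ has the following properties.
\begin{enumerate}
\item If $t^*\models G_c$, then $t^*\models e_c\leftrightarrow c$, and every
$h\subseteq t$ has an extension $h^*\subseteq t^*$ with
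$\tuple{h^*,t^*}\models G_c\cup\{e_c\leftrightarrow c\}$.
\item Every $t$ has an extension $t^*\models G_c$ such that every model
$\tuple{h^*,t^*}$ of $G_c$ satisfies $e_c\leftrightarrow c$, and is total if $h=t$.
\item If the scheme is unambiguous, every $t$ has just one extension to the new
variables of $G_c$ that satisfies $G_c$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
In a total model, $\sat$ and hence all local bits are true, and (G4) imposes
nothing else. The remaining formulas determine $a_i$, $\bar s$, $z_i$, $w$ and
$e_c$ from $t$, and require a solution of $A$. So the total models extending $t$
correspond bijectively to the solutions of $A$ with this $w$. This proves item~3.

Fix such a model $t^*$ and some $h\subseteq t$. Let $b,b^t\in\{0,1\}^{n+1}$ list
the truth values of $\varphi_1,\dots,\varphi_n$ at $\tuple{h,t}$ and at
$\tuple{t,t}$, respectively, followed by $1$. Part (G3) depends on $t^*$ only.
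Hence $\tuple{h^*,t^*}$ is a model of $G_c$ iff all of the following hold:
\begin{itemize}
\item $h^*$ agrees with $t^*$ on the variables in (G2);
\item $a_i$, $\sat$ and $e_c$ have the truth values of their defining formulas; in
particular, $\sat$ holds iff $b=b^t$;
\item if $b=b^t$, all local bits are true in $h^*$; otherwise, $h^*$ satisfies
$V_c$ classically.
\end{itemize}
Any $h^*$ with these properties is contained in $t^*$, by persistence and because
all local bits are true in $t^*$.

Consider such a model. A condition $\varphi_i$ holds in both worlds, in neither, or
in $t$ only. In the first two cases, its conjunct of $\mathit{def}_c$ says that the
selected term is defined in $h$. In the third case, the conjunct is false for a
\vc-term. For a \df-term, it then says that $s_i'$ is defined in $h$ and $s_i$ in
$t$. So $\mathit{def}_c$ holds iff the unfolded left side of $c$ is defined in both
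worlds. A basic term $s$ that is defined in a world has the value $t^*(\bar s)$
there. By (G3), the two values of the left side are then $w\cdot b$ and
$w\cdot b^t=z_0$. Therefore
\begin{equation}\label{eq:key}
\tuple{h,t}\models c\quad\text{iff}\quad
\tuple{h^*,t^*}\models\mathit{def}_c\wedge(z_0\prec0)\ \text{ and }\ w\cdot b\prec0 .
\end{equation}
If $b=b^t$, then $o$ is true and the last condition in \eqref{eq:key} is redundant,
so $e_c$ and $c$ have the same truth value. This includes the total case. If
$b\ne b^t$, then $o$ is true in $h^*$ iff $\sigma\prec0$, where $\sigma$ can be any
sign admitted for $b$. So $e_c$ and $c$ agree whenever $\sigma=\sgn(w\cdot b)$.

By (S1), this sign can always be chosen, which proves item~1. For item~2, choose
$t^*$ from an exact solution, so that no other sign is possible. If $h=t$, then
$b=b^t$, and the three properties give $h^*=t^*$.
\end{proof}

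\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bij}]
Obtain $\Gamma'$ from $\Gamma$ by replacing each non-basic atom $c$ with $e_c$ and
adding $G_c$. An interpretation that satisfies all $e_c\leftrightarrow c$ gives a
formula the same truth value before and after the replacement. Since different
theories $G_c$ share no auxiliary variables, Lemma~\ref{lem:gadget} applies to all
of them at once.

Let $t^*$ be a stable model of $\Gamma'\cup\Delta$. By item~1,
$t\models\Gamma\cup\Delta$. If $\tuple{h,t}\models\Gamma\cup\Delta$ for some
$h\subset t$, then item~1 yields a model $\tuple{h^*,t^*}$ of $\Gamma'\cup\Delta$
with $h^*\subset t^*$, which is impossible. So $t$ is stable.

Conversely, let $t$ be a stable model of $\Gamma\cup\Delta$, and choose $t^*$ by
item~2. Then $t^*\models\Gamma'\cup\Delta$. Any model $\tuple{h^*,t^*}$ of
$\Gamma'\cup\Delta$ satisfies all $e_c\leftrightarrow c$, so
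$\tuple{h,t}\models\Gamma\cup\Delta$. Hence $h=t$, and thus $h^*=t^*$. So $t^*$ is
stable. With unambiguous schemes, item~3 shows that it is the only stable extension
of $t$.

We turn $\Gamma'$ into a program in the standard way \citep{cpv05}. Give each
non-atomic subformula, including $\bot$, an auxiliary proposition as its label, and
let atoms label themselves. For a subformula with label $l$ whose immediate
subformulas have labels $p$ and $q$, take the following rules:
\[
\begin{array}{ll}
\bot: & \bot\leftarrow l\\
\wedge: & p\leftarrow l,\quad q\leftarrow l,\quad l\leftarrow p\wedge q\\
\vee: & p\vee q\leftarrow l,\quad l\leftarrow p,\quad l\leftarrow q\\
\to: & q\leftarrow l\wedge p,\quad l\leftarrow\neg p,\quad l\leftarrow q,\quad
l\vee p\vee\neg q .
\end{array}
\]
They are equivalent to $l\leftrightarrow\bot$, $l\leftrightarrow(p\wedge q)$,
$l\leftrightarrow(p\vee q)$ and $l\leftrightarrow(p\to q)$, respectively. Let
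$\tau(\Gamma)$ consist of these rules and, as facts, the labels of the members of
$\Gamma'$. The rules force each label to have the truth value of its subformula in
both worlds. Every interpretation thus has a unique extension satisfying them, and
this extension is total iff the interpretation is. So this step induces a bijection
on stable models in the presence of any $\Delta$. It increases the size by a
constant factor and adds no new linear constraint.

Naming auxiliary variables after the atom or subformula to which they belong makes
$\tau$ modular. Each $G_c$ has size $O(|c|+|A|+|V|)$ and contains $O(|c|+|A|)$
linear constraints. Proposition~\ref{prop:scheme} now gives Theorem~\ref{thm:main},
and Proposition~\ref{prop:unamb} gives Theorem~\ref{thm:bij}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathcal L$ be the set of the linear forms \eqref{eq:forms} of all copies.
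Call an integer vector $x$ \emph{admissible} if no form in $\mathcal L$ vanishes at
$x$. These are exactly the values that the stable models of $\Pi$ give to its
integer variables.

Let $\Gamma$ be a finite basic theory that represents $\Pi$, with linear
constraints $c_1,\dots,c_M$. Let $f_j$ be the affine function given by the
difference of the two sides of $c_j$. The \emph{type} of a valuation $t$ is the
tuple whose $j$th entry is $\und$ if some variable of $c_j$ has no integer value,
and $\sgn f_j(t)$ otherwise. There are at most $4^M$ types.

\emph{Claim.} Let $t$ be a stable model of $\Gamma$, and obtain $t'$ by changing
integer values of $t$ into other integers. If $t'$ has the type of $t$, then $t'$
is stable.

Indeed, match each $h\subseteq t$ with the $h'\subseteq t'$ that has the same
domain. A basic atom is true under $h$ iff it is true under $t$ and $h$ defines all
its variables. The same holds for $h'$ and $t'$. So $\tuple{h,t}$ and
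$\tuple{h',t'}$ agree on the atoms of $\Gamma$ in both worlds, and the claim
follows.

\emph{Counting sign vectors.} Consider one copy $\Pi_n$. Suppose that rationals
$x_0,\dots,x_i$ have been chosen so that the $2^i$ values $\ell_I(x)$ with
$I\subseteq\{1,\dots,i\}$ are nonzero and distinct. Their negatives cut the line
into $2^i+1$ open intervals. We can choose $x_{i+1}$ in any of them while keeping
all values nonzero and distinct, and different intervals give different signs to
some form. Start from $x_0=1$ and clear denominators at the end. This yields at
least $\prod_{i<n}2^i=2^{n(n-1)/2}$ sign vectors. For $\Pi$, admissible vectors
thus realize at least $2^{\sum_jn_j(n_j-1)/2}$ sign vectors on $\mathcal L$.

\emph{Different sign vectors need different types.} For each of these sign vectors,
pick an admissible $x$ that realizes it. For every $i\ge1$, pick a stable model
$t_i$ of $\Gamma$ that extends $i!\,x$. Assign to the sign vector a type that
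occurs infinitely often among the $t_i$.

Suppose that two different sign vectors, with representatives $x,x'$ and models
$t_i,t_i'$, receive the same type $T$. Let $W$ consist of the integer variables of
$\Pi$ and the variables of all $c_j$ with $T_j\ne\und$. They have integer values in
every stable model of type $T$. By Dickson's lemma, every infinite sequence of
tuples of natural numbers has a member that is componentwise at most a later one.
So there are $i<i'$ such that $t_i'$ and $t_{i'}'$ have type $T$, and
$|f_j(t_i')|\le|f_j(t_{i'}')|$ whenever $T_j\ne\und$.

Let $\rho\in\Z^W$ be the difference $t_{i'}'-t_i'$ on $W$. For $T_j\ne\und$, the
linear part of $f_j$ at $\rho$ is zero or has sign $T_j$. Adding a nonnegative
integer multiple of $\rho$ to a stable model of type $T$ therefore preserves its
type and, by the claim, its stability. On the integer variables of $\Pi$, we have
$\rho=Dx'$ with $D=i'!-i!>0$.

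Choose $\ell\in\mathcal L$ with $\ell(x)\ell(x')<0$. Then choose $l$ such that
$t_l$ has type $T$ and $D|\ell(x')|$ divides $l!$. Adding
\[
\frac{l!\,|\ell(x)|}{D\,|\ell(x')|}\;\rho
\]
to $t_l$ gives a stable model of $\Gamma$ at which $\ell$ vanishes, a
contradiction. Hence $4^M\ge2^{\sum_jn_j(n_j-1)/2}$, which is the first bound.

\emph{No auxiliary integer variables.} Assume now that the $c_j$ mention only
integer variables of $\Pi$. The $\sum_j2^{n_j}$ forms in $\mathcal L$ are pairwise
non-proportional. So it suffices to show that, for each $\ell\in\mathcal L$, the
linear part of some $f_j$ is a nonzero multiple of $\ell$. Suppose that this fails
for $\ell$. A rational vector space is not a finite union of proper subspaces.
Hence there is an integer vector $x$ with $\ell(x)=0$ at which no other form of
$\mathcal L$ and no nonzero linear part of an $f_j$ vanishes. Let $e$ be a
coordinate vector with $\ell(e)=1$. For large integers $i$, the vector $ix+e$ is
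admissible, and every $f_j$ has the same sign at $ix+e$ and at $ix$. By the claim,
$ix$ extends to a stable model of $\Gamma$, although $\ell(ix)=0$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Let $\Pi$ and $\Pi'$ be the two programs. They have the same graph and the same
total models. By symmetry, it suffices to turn a model $\tuple{h,t}$ of $\Pi$ with
$h\subset t$ into a model $\tuple{h',t}$ of $\Pi'$ with $h'\subset t$.

Let $U$ be the set of variables on which $h$ and $t$ differ. Choose a member of $U$
whose set $S$ of reachable variables, including itself, is minimal under inclusion.
Then every member of $U\cap S$ reaches all of $S$. Let $h'$ agree with $h$ on $S$
and with $t$ elsewhere, so that $h'\subset t$. Call a literal \emph{unaffected} if
it is negative or contains no variable of $U\cap S$. An unaffected literal that
holds at $\tuple{t,t}$ also holds at $\tuple{h',t}$, whatever its brackets.

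Take a rule $r'\in\Pi'$ whose body holds at $\tuple{h',t}$, and let $r$ be its
counterpart in $\Pi$. By persistence, $t$ satisfies the body and hence some head
literal. If all head literals are unaffected, we are done. Otherwise, some
$x\in U\cap S$ occurs in a positive head literal. Then all variables of positive
body literals lie in $S$, where $h$ and $h'$ agree. The condition of a
non-recursive occurrence in these literals contains no variable of $U$, since such
a variable would reach $x$. So this condition has the same truth value in both
worlds, and the brackets of the occurrence do not matter. It follows that
$\tuple{h,t}$ satisfies the body of $r$, and hence one of its head literals.

If that literal is unaffected, its counterpart holds at $\tuple{h',t}$ by
persistence. Otherwise it is positive, and all its variables lie in $S$. Its
non-recursive occurrences have variable-free conditions, because empty paths count.
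So their brackets do not matter either, and its counterpart again holds at
$\tuple{h',t}$. Thus $\tuple{h',t}\models r'$.
\end{proof}

\end{document}
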